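\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\operatorname{E}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\rs}[1]{\mathsf{#1}}
\newcommand{\rv}[1]{\bm{\mathsf{#1}}}

\begin{document}

\title{A Short Proof That Oversampling Increases the Pre-Log of Noncoherent Rayleigh Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a noncoherent, time-selective, Rayleigh block-fading channel with $N$ symbols and $Q<N$ fading parameters per block. D\"orpinghaus, Koliander, Durisi, Riegler, and Meyr (2014) proved that taking two output samples per symbol yields a capacity pre-log of at least $1-1/N$, whereas one sample per symbol yields $1-Q/N$. We give a short and elementary proof of their theorem. The oversampled fading sequence has $N-1$ vanishing Fourier coefficients. These provide the receiver with $N-1$ linear equations for the reciprocals of the data symbols, perturbed only by noise. An affine change of variables then bounds the conditional entropy of the input given the output. The resulting capacity bound is explicit and holds at every signal-to-noise ratio.
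\end{abstract}

\section{Introduction}

When neither end of a link knows the fading realization, part of each fading block is spent on resolving it. At high signal-to-noise ratio (SNR), this cost shows in the capacity \emph{pre-log}, the limiting ratio of capacity to the logarithm of the SNR. Liang and Veeravalli~\cite{LV} studied a block-fading model in which $Q$ Gaussian parameters govern the fading over a block of $N$ symbols. For a receiver that takes one matched-filter sample per symbol, they found the pre-log $1-Q/N$. D\"orpinghaus \emph{et al.}~\cite{DKDRM} showed that most of this loss is caused by the sampling: with two samples per symbol, the pre-log is at least $1-1/N$ for every $Q<N$.

The proof in~\cite{DKDRM} adapts a method developed for multiple-antenna channels~\cite{Morg,Kol}. Its main task is to show that a polynomial image of the input and the fading has differential entropy greater than $-\infty$. This takes four auxiliary results:
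\begin{enumerate}
\item a Jacobian of order $N+Q-1$ is generically nonsingular;
\item the polynomial map is finite-to-one, by B\'ezout's theorem;
\item an entropy inequality holds for finite-to-one maps;
\item the logarithm of the modulus of a nonzero analytic function has Gaussian mean greater than $-\infty$.
\end{enumerate}
The last three are imported from~\cite{Kol}.

\subsubsection*{Contributions}
We prove the theorem of~\cite{DKDRM} without these four results. From information theory we use only the three textbook facts listed under Notation. The rest consists of a geometric sum, the invertibility of a Vandermonde matrix, the factorization of a characteristic polynomial, and one scalar integral. The complete proof is in Section~\ref{sec:prelog}. It also gives a finite-SNR bound with an explicit constant, stated in~\eqref{eq:explicit}.

\subsubsection*{Proof Techniques}
We bound the entropy of the input given the output, so the entropy of the output never has to be estimated. The information is carried by the \emph{reciprocals} of the transmitted symbols. Multiplying the received samples by these reciprocals leaves fading plus noise, and a discrete Fourier transform (DFT) outside the band of the fading leaves only noise. For a fixed output, this operation is an affine map of the reciprocals. The determinant of the map is a polynomial in the lowest-frequency fading coefficient, with an explicit leading coefficient. Its expected logarithm can therefore be bounded one root at a time.

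\subsubsection*{Related Results}
Linearizing a bilinear problem by inverting one of its factors is a known device. It appears for noncoherent channels with several receive antennas in Morgenshtern \emph{et al.}~\cite{Morg} and in the decoder of Karzand and Zheng~\cite{KZ}. In blind calibration, Balzano and Nowak~\cite{BN} combine it, as we do, with a projection that annihilates the signal subspace; see also~\cite{LS}. Bounding the conditional entropy of the input by the Gaussian entropy of a residual is also standard~\cite{Medard}. What we add is the use of the linearized equations as an exact change of variables in the presence of noise, together with the determinant estimate.

A general alternative to the method of~\cite{Morg,Kol} expresses achievable pre-logs as differences of Jacobian ranks; see Xiong \emph{et al.}~\cite{Xiong} for a recent formulation. That approach rests on the theory of information dimension, leaves the generic rank to be computed, and has an error term that is only known to be negligible relative to the logarithm of the SNR.

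\subsubsection*{Notation}
Random quantities are set in sans serif, and vectors and matrices in boldface. We write $[a:b]$ for $\{a,\dots,b\}$ and $\sinc(x)$ for $\sin(\pi x)/(\pi x)$, with $\sinc(0)=1$. Logarithms are natural, and $h(\cdot)$ is differential entropy. We use the following facts~\cite[Ch.~8]{CT} about a random vector $\rv u$ with a density on $\mathbb C^d$:
\begin{itemize}
\item $h(\mathbf A\rv u+\mathbf b)=h(\rv u)+\log|\det\mathbf A|^2$ for deterministic $\mathbf b$ and deterministic invertible $\mathbf A$;
\item conditioning does not increase $h(\rv u)$;
\item $h(\rv u)\le\sum_{l=1}^d\log(\pi e\E|\rs u_l|^2)$.
\end{itemize}

\section{System Model}

We work with the model of~\cite{DKDRM}. The received waveform is $\rs y(t)=\rs g(t)\rs x(t)+\rs w(t)$, where $\rs w(t)$ is white proper complex Gaussian noise of unit spectral density. A block lasts $T=NT_S$ seconds. During its $k$th symbol interval, which has length $T_S$, the transmitted waveform $\rs x(t)$ equals $\sqrt{\rho/T_S}\,\rs x_k$. Here $\rho$ is the SNR.

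The fading is independent from block to block. On $[0,T]$ it is given by
\begin{equation}
\rs g(t)=\sum_{m=-M}^{M}\sigma_m\hat{\rs s}_m e^{j2\pi mt/T}.
\end{equation}
The $Q=2M+1$ coefficients $\hat{\rs s}_m$ are i.i.d.\ $\CN(0,1)$, and the constants $\sigma_m>0$ are determined by the Doppler spectrum. Input, fading, and noise are mutually independent. The $\hat{\rs s}_m$ are known to neither the transmitter nor the receiver.

\section{Oversampling the Output Signal}

\subsection{The Oversampled Input-Output Relation}

The receiver integrates $\rs y(t)$ over each half of each symbol interval and scales the result by $\sqrt{2/T_S}$. For $n\in[1:2N]$, this gives
\begin{equation}\label{eq:channel}
\rs y_n=\sqrt\rho\,\rs x_{\lceil n/2\rceil}\sum_{m=-M}^{M}p_m\hat{\rs s}_m e^{j\pi mn/N}+\rs w_n
\end{equation}
where the $\rs w_n$ are i.i.d.\ $\CN(0,1)$ and
\begin{equation}
p_m=\frac{\sigma_m}{\sqrt2}\,e^{-j\pi m/(2N)}\sinc\Bigl(\frac{m}{2N}\Bigr).
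\end{equation}
We assume $Q\le N+1$. This includes the range $Q<N$ for which the result is claimed in~\cite{DKDRM}, and it ensures that $p_m\ne0$.

It is convenient to shift the lowest fading frequency to zero. Put $\zeta=e^{j\pi/N}$ and multiply $\rs y_n$ by $\zeta^{Mn}$. This changes neither the mutual information nor the law of the noise. Keeping the same names for the rotated output and noise, we have
\begin{equation}\label{eq:rotated}
\rs y_n=\sqrt\rho\,\rs x_{\lceil n/2\rceil}\,\rs g_n+\rs w_n,\qquad
\rs g_n=\sum_{m=0}^{Q-1}\rs c_m\zeta^{mn}
\end{equation}
with $\rs c_m=p_{m-M}\hat{\rs s}_{m-M}$. We abbreviate $p=p_{-M}$ and $\rs s=\hat{\rs s}_{-M}$, so that the constant term of $\rs g_n$ is $\rs c_0=p\,\rs s$.

\subsection{Pre-log Analysis}\label{sec:prelog}

The capacity of~\eqref{eq:channel} and its pre-log are
\begin{equation}
C(\rho)=\frac1N\sup I(\rv x;\rv y),\qquad
\chi=\liminf_{\rho\to\infty}\frac{C(\rho)}{\log\rho}
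\end{equation}
where the supremum is over the input laws with $\sum_{k=1}^N\E|\rs x_k|^2\le N$.

\begin{theorem}[cf.\ {\cite[Th.~1]{DKDRM}}]\label{thm:main}
Let $Q\le N+1$. There is a finite constant $\kappa$ such that
\begin{equation}
C(\rho)\ge\Bigl(1-\frac1N\Bigr)\log\rho+\kappa\qquad\text{for all }\rho>0.
\end{equation}
In particular, $\chi\ge1-1/N$.
\end{theorem}

\begin{IEEEproof}
The case $N=1$ is trivial, so let $N\ge2$. Draw $\rs v_1,\dots,\rs v_{N-1}$ independently and uniformly from the annulus $\{v\in\mathbb C:1\le|v|^2\le2\}$, set $\rs v_N=1$, and transmit
\begin{equation}
\rs x_k=1/\rs v_k,\qquad k\in[1:N].
\end{equation}
The power constraint holds because $|\rs x_k|\le1$. The vector $\rv v=(\rs v_1,\dots,\rs v_{N-1})^T$ is in one-to-one correspondence with $\rv x$, and the annulus has area $\pi$. Hence,
\begin{equation}\label{eq:mi}
I(\rv x;\rv y)=(N-1)\log\pi-h(\rv v|\rv y).
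\end{equation}

\subsubsection*{Linear equations for $\rv v$}
For $l\in[1:N-1]$ and $m\in[0:Q-1]$, we have $0<l+m<2N$ and therefore $\sum_{n=1}^{2N}\zeta^{(l+m)n}=0$. It follows that $\sum_{n=1}^{2N}\zeta^{ln}\rs g_n=0$. Multiplying~\eqref{eq:rotated} by $\zeta^{ln}\rs v_{\lceil n/2\rceil}$ and summing over $n$ thus eliminates the fading:
\begin{equation}\label{eq:check}
\sum_{n=1}^{2N}\zeta^{ln}\rs v_{\lceil n/2\rceil}\rs y_n
=\sum_{n=1}^{2N}\zeta^{ln}\rs v_{\lceil n/2\rceil}\rs w_n=:\rs r_l .
\end{equation}
The second sum shows that $\E|\rs r_l|^2\le4N$, whatever the value of $\rho$. The first sum shows that
\begin{equation}\label{eq:linear}
\rv A\rv v+\rv b=\rv r
\end{equation}
where the square matrix $\rv A$ has the entries
\begin{equation}\label{eq:A}
\rs A_{lk}=\zeta^{2lk}\bigl(\rs y_{2k}+\zeta^{-l}\rs y_{2k-1}\bigr),\quad l,k\in[1:N-1]
\end{equation}
and $\rs b_l$ is given by the same formula with $k=N$. Both $\rv A$ and $\rv b$ are functions of $\rv y$ alone.

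\subsubsection*{Lower bound on $\E\log|\det\rv A|^2$}
The coefficient $\rs s$ enters $\rs y_{2k-1}$ and $\rs y_{2k}$ through the same term $\sqrt\rho\,p\,\rs s\,\rs x_k$. By~\eqref{eq:A}, we can therefore write
\begin{equation}
\rv A=\rs s\,\rv D+\rv F,\qquad
\rv D=\sqrt\rho\,p\,\mathbf G\diag(\rs x_1,\dots,\rs x_{N-1})
\end{equation}
where $G_{lk}=(1+\zeta^{-l})\zeta^{2lk}$ and the pair $(\rv D,\rv F)$ is independent of $\rs s$. The matrix $\mathbf G$ is a Vandermonde matrix with the distinct nodes $\zeta^{2l}$, whose rows have been scaled by the nonzero numbers $(1+\zeta^{-l})\zeta^{2l}$. So $\mathbf G$ and $\rv D$ are invertible, and
\begin{equation}\label{eq:factor}
\det\rv A=\det\rv D\,\prod_{i=1}^{N-1}(\rs s-\lambda_i)
\end{equation}
where the $\lambda_i$ are the eigenvalues of $-\rv D^{-1}\rv F$.

Given $(\rv D,\rv F)$, the $\lambda_i$ are constants and $\rs s$ has a density bounded by $1/\pi$. Thus $\rv A$ is almost surely invertible. Moreover, for every $\lambda\in\mathbb C$, discarding the region where the logarithm is positive gives
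\begin{equation}\label{eq:scalar}
\E\log|\rs s-\lambda|^2\ge\frac1\pi\int_{|z|<1}\log|z|^2\,\mathrm dz=-1 .
\end{equation}
Applying~\eqref{eq:scalar} to each factor in~\eqref{eq:factor} and using $|\rs x_k|^2\ge1/2$, we obtain
\begin{equation}\label{eq:det}
\E\log|\det\rv A|^2\ge(N-1)\log\frac{\rho|p|^2}{2e}+\log|\det\mathbf G|^2 .
\end{equation}
The expectation is finite, since the entries of $\rv A$ have finite second moments.

\subsubsection*{Upper bound on $h(\rv v|\rv y)$}
Given $\rv y$, equation~\eqref{eq:linear} expresses $\rv r$ as an invertible affine function of $\rv v$. Consequently,
\begin{align}
h(\rv v|\rv y)+\E\log|\det\rv A|^2&=h(\rv r|\rv y)\le h(\rv r)\nonumber\\
&\le(N-1)\log(4\pi eN).\label{eq:ent}
\end{align}
Combining~\eqref{eq:mi}, \eqref{eq:det}, and~\eqref{eq:ent} yields
\begin{equation}\label{eq:final}
I(\rv x;\rv y)\ge(N-1)\log\frac{\rho|p|^2}{8e^2N}+\log|\det\mathbf G|^2 .
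\end{equation}
Since $\mathbf G$ is invertible and does not depend on $\rho$, dividing by $N$ proves the theorem.
\end{IEEEproof}

We record two by-products, neither of which is needed for Theorem~\ref{thm:main}. First, $|\det\mathbf G|^2=N^{N-1}$ (Appendix~\ref{app:det}), so~\eqref{eq:final} becomes
\begin{equation}\label{eq:explicit}
C(\rho)\ge\Bigl(1-\frac1N\Bigr)\log\frac{\rho\,|p_{-M}|^2}{8e^2},\qquad\rho>0.
\end{equation}
This rate is achieved under the peak constraint $|\rs x_k|\le1$.

Second, it is remarked in~\cite{DKDRM} that the pre-log bound extends to circularly symmetric fading laws with finite differential entropy and a sufficiently high finite moment. Our proof extends to every law of $\hat{\rv s}=(\hat{\rs s}_{-M},\dots,\hat{\rs s}_M)^T$ with $h(\hat{\rv s})>-\infty$ and $\E\|\hat{\rv s}\|^2<\infty$ (Appendix~\ref{app:general}).

\section{Conclusions}

The gain from oversampling comes down to a count of empty DFT bins. At symbol rate, the fading leaves $N-Q$ of the $N$ bins empty. At twice that rate, it leaves at least $N-1$ of the $2N$ bins empty, and each empty bin supplies one linear equation for the reciprocals of the symbols. With one pilot symbol, these equations determine the other $N-1$ symbols up to noise. The receiver can use the estimate $-\rv A^{-1}\rv b$ of $\rv v$, whose error is $\rv A^{-1}\rv r$, and need not estimate the fading at all.

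\appendices

\section{The Determinant of $\mathbf G$}\label{app:det}

Write $\mathbf G=\diag(1+\zeta^{-1},\dots,1+\zeta^{-(N-1)})\mathbf W$ with $W_{lk}=\zeta^{2lk}$. The matrix $\mathbf W\mathbf W^H$ has diagonal entries $N-1$ and off-diagonal entries $-1$. Its eigenvalues are $1$ (once) and $N$ (with multiplicity $N-2$), so $|\det\mathbf W|^2=N^{N-2}$.

The numbers $-\zeta^{\pm l}$, $l\in[1:N-1]$, are the $2N$th roots of unity other than $\pm1$. Hence,
\begin{equation}
\prod_{l=1}^{N-1}(z+\zeta^{l})(z+\zeta^{-l})=1+z^2+\dots+z^{2N-2}.
\end{equation}
Setting $z=1$ gives $\prod_l|1+\zeta^{-l}|^2=N$, and so $|\det\mathbf G|^2=N^{N-1}$.

\section{Non-Gaussian Fading}\label{app:general}

Assume $h(\hat{\rv s})>-\infty$ and $\E\|\hat{\rv s}\|^2<\infty$. The identity~\eqref{eq:factor} still holds, and $\rv A$ is still almost surely invertible because $\hat{\rv s}$ has a density. It suffices to replace~\eqref{eq:scalar} by a lower bound on $\E\log|\rs s-\lambda_i|$ that is uniform in $\rho\ge1$. We use a standard comparison between entropy and expected logarithm (cf.~\cite{LM}).

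Let $\rv s'$ consist of the entries of $\hat{\rv s}$ other than $\rs s$. Order the $\lambda_i$ lexicographically by real and imaginary parts, and put $\rs z=\rs s-\lambda_i$. Since $\lambda_i$ is a function of $(\rv s',\rv x,\rv w)$,
\begin{equation}
h(\rs z)\ge h(\rs s|\rv s')=h(\hat{\rv s})-h(\rv s')>-\infty.
\end{equation}
For $\rho\ge1$, we have $|\lambda_i|\le\|\rv D^{-1}\rv F\|\le K(\|\rv s'\|+\|\rv w\|)$ with a constant $K$ that does not depend on $\rho$. Thus $\E|\rs z|$ is bounded uniformly in $\rho\ge1$. The relative entropy of the law of $\rs z$ with respect to the probability density $e^{-|z|}/(2\pi|z|)$ on $\mathbb C$ is nonnegative, which gives
\begin{equation}
\E\log|\rs z|\ge h(\rs z)-\log(2\pi)-\E|\rs z|.
\end{equation}
This is the required uniform bound, and $\chi\ge1-1/N$ follows as before.

\end{document}
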